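# Exact Multi-Bead Moves and a Positive Fourth-Order Action for Fractional Path Integral Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paths of a quantum particle with kinetic energy $|p|^\alpha$ are Lévy flights, to which the Gaussian tools of Path Integral Monte Carlo do not directly apply. The existing fractional algorithm therefore uses a tabulated density matrix, single-bead moves, and a second-order action, and it omits particle exchange. In this work, we remove all four restrictions. We construct exact multi-bead and exchange moves for every $0<\alpha<2$, in any dimension and with periodic boundary conditions. These moves never evaluate the fractional density matrix. Their expected cost per bead is bounded independently of the endpoints and the box size, and it remains bounded as $\alpha\to2$. We also introduce an action that needs no gradients, gives positive weights at every time step, and is of fourth order for smooth potentials. Its energy estimator has a variance that is bounded in the number of beads. For a fixed system with a smooth potential, the work per relaxation time at free energy error $\Delta$ falls from at least order $\Delta^{-3/2}$ to at most order $\Delta^{-1/4}$. All of our results are analytical.

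## I. Introduction

Fractional quantum mechanics arises when the Brownian paths of the Feynman integral are exchanged for $\alpha$-stable Lévy paths [1]. Its kinetic operator is nonlocal, and its free density matrix has power-law tails and generally no closed form. Since long jumps delocalize particles, fractional Hamiltonians are a natural setting for unusual forms of condensation. Studying them in the presence of interactions requires numerical methods.

Gulian, Yang, and Rubenstein [2] extended Path Integral Monte Carlo (PIMC) [3] to such Hamiltonians. They tabulated a truncated one-dimensional density matrix for $1<\alpha\le2$ and simulated distinguishable particles using single-bead and center of mass moves. They left two problems open. The first is to replace the Gaussian staging algorithm [4], so that long segments and permutations can be sampled. The second is to decide whether heavy tails spoil the averages of observables. Later Feynman–Kac simulations [5] address ground states using unconditioned walks.

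A multi-bead move requires a stable path with both ends fixed, known as a Lévy bridge. For the one-dimensional Cauchy case, $\alpha=1$, Stella, Santoro, and Tosatti [6] obtained a bisection algorithm in closed form. De Bruyne, Majumdar, and Schehr [7] gave a rejection method for one-dimensional bridges whose propagators can be computed. The closest result to ours is the midpoint sampler of Figueroa-López and Tankov [8] for one-dimensional unimodal Lévy processes. It must evaluate the density, and its worst-case cost for stable processes diverges as $\alpha\to2$.

Higher-order actions face a separate obstacle. The Takahashi–Imada [9] and Chin [10] actions contain $[\hat V,[\hat K,\hat V]]$, which is a squared force when $\alpha=2$ but a nonlocal operator otherwise. The extrapolated propagators of Zillich, Mayrhofer, and Chin [11] avoid this commutator and reach fourth and higher orders, but their weights can be negative.

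In this paper, we show that stable bridges can be sampled exactly, at a uniformly bounded cost per bead, using only elementary functions. The central step is a bisection rule whose acceptance probability in $d$ dimensions is exactly $2^{-1-d/\alpha}$, whatever the endpoints. We then show that adding a sum of squares to the primitive action makes it fourth-order accurate, and we derive estimators with bounded variance. We close by comparing the relaxation times of the old and new algorithms. The longer proofs are given in three appendices.

## II. Theory and Algorithms

### A. Overview of the Fractional Path Integral

We consider $N$ particles in a $d$-dimensional periodic box of side $L$, with $\hbar=1$ and

$$\hat H=\hat K+\hat V,\qquad \hat K=D\sum_{i=1}^N|\hat p_i|^\alpha,\qquad 0<\alpha<2. \tag{1}$$

The potential $V(R)$, where $R=(r_1,\dots,r_N)$, is real, periodic, and Lipschitz. For bosons it is also symmetric. Equation (1) contains the rotationally invariant Riesz operator. Reference [2] instead sums $|\hat p_{i,\mu}|^\alpha$ over Cartesian components $\mu$, which is a different operator when $d>1$. Our results cover that model as well, by applying the $d=1$ constructions to each component.

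The free one-particle density matrices in infinite space and in the box are

$$\rho_t(x)=\int\frac{dp}{(2\pi)^d}\,e^{ip\cdot x-tD|p|^\alpha},\qquad \rho^L_t(x)=\sum_{w\in\mathbb Z^d}\rho_t(x+wL). \tag{2}$$

Let $M$ be a multiple of four and $\tau=\beta/M$. The bosonic partition function $Z$ is approximated by

$$Z_M=\frac1{N!}\sum_\sigma\int dR_0\cdots dR_{M-1}\;e^{-U}\prod_{i,k}\rho^L_\tau(r_{i,k+1}-r_{i,k}), \tag{3}$$

where $r_{i,M}=r_{\sigma(i),0}$. For distinguishable particles, one keeps only the identity permutation and drops $1/N!$. We call the product in Equation (3) the free weight. The primitive action is $U=\tau\sum_kV_k$, with $V_k=V(R_k)$ and $k$ taken modulo $M$.

We count an arithmetic operation, an elementary function, or a uniform, normal, or gamma variate as one operation. The positive constants $c$ and $C$, and those in $O(\cdot)$, never depend on $M$. Unless stated otherwise, they may depend on the physical system.

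### B. The Fractional Density Matrix as a Mixture of Gaussians

Let $a=\alpha/2$ and $\varepsilon=1-a$. Let $S_t$ be the increasing stable process with $\mathbb E\,e^{-\lambda S_t}=e^{-tD\lambda^a}$. Setting $\lambda=|p|^2$ gives Bochner's subordination formula [12],

$$\rho_t(x)=\mathbb E\,g(S_t,x),\qquad g(s,x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}. \tag{4}$$

A fractional path is thus a Brownian path run on a random clock. By Kanter's representation [13], $S_t$ has the same law as $s_t/Y$, where

$$s_t=a\,\varepsilon^{\varepsilon/a}(Dt)^{1/a},\qquad Y=\big[\kappa(u)E^{\varepsilon}\big]^{1/a},\qquad \kappa(u)=\frac{\sin\phi}{\left(\frac{\sin a\phi}{a}\right)^{a}\left(\frac{\sin\varepsilon\phi}{\varepsilon}\right)^{\varepsilon}}. \tag{5}$$

Here $\phi=\pi(1-u)$, $u$ is uniform on $(0,1)$, and $E$ is an independent unit exponential. We denote the law of $Y$ by $P$.

Fixing the displacement $x$ reweights the clock by $g(S_t,x)$. To build a bridge, we must sample this reweighted clock and also divide the clock correctly between the two parts of the path.

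### C. Sampling the Clock and the Winding Number

By a *trial* for a finite measure $\mu$ with *bound* $B$, we mean a procedure of bounded cost that returns a point in $dz$ with probability $\mu(dz)/B$ and otherwise fails. Repeating it until it succeeds gives an exact sample of the normalized measure. The mean number of repetitions is $B$ divided by the mass of $\mu$.

Trials can be combined without knowing their masses. For a sum of measures, one picks a term with probability proportional to its bound, and the bounds add. For a product, one requires every trial to succeed, and the bounds multiply. An additional coin toss can raise a bound, or multiply the measure by a function with values in $[0,1]$.

With $q=d/2$ and $b=|x|^2/4s_t$, the reweighted clock is described by

$$\mu_{q,b}(dY)=Y^qe^{-bY}P(dY). \tag{6}$$

In Appendix I, we construct a trial for this measure, for all $q,b\ge0$, with bound

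$$B_q(b)=\Gamma\!\left(1+\frac{q\varepsilon}a\right)\min(1,e^{1-b})+\mathbf 1_{b>1}\,\frac{5\varepsilon}{a^2}\,\frac{(q+a+2)\,\Gamma(q+a+1)}{b^{\,q+a}}. \tag{7}$$

The gamma functions are constants that are computed once. The first term accounts for the Gaussian core and the second for the heavy tail. We prove that, for any $\alpha_0>0$,

$$B_q(b)\le C(q,\alpha_0)\int d\mu_{q,b}\qquad\text{for all }b\ge0\text{ and }\alpha_0\le\alpha<2. \tag{8}$$

The same appendix extends the construction to the box. It gives a trial for the joint weight $g(S,x+wL)\,\mathbb P(S_t\in dS)$ of the winding vector $w$ and the clock $S$, with an explicit bound satisfying

$$B^L_t(x)\le C(d,\alpha_0)\,\rho^L_t(x)\qquad\text{for all }x,\,t,\,L,\,D. \tag{9}$$

### D. Derivation of the Fractional Bisection Rule

Consider a bridge in $\mathbb R^d$ from $0$ to $x$ of duration $t$, divided into durations $\theta_1t$ and $\theta_2t$ with $\theta_1+\theta_2=1$. By scaling, the two clock increments may be written as $S^{(i)}=\theta_i^{1/a}X_i$, where $X_1$ and $X_2$ are independent copies of $S_t$. Conditioning on $x$ weights their law by $g(S,x)/\rho_t(x)$, where $S=S^{(1)}+S^{(2)}$.

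Since $a<1$, we have $\theta_1^{1/a}+\theta_2^{1/a}\le1$. If $X_i$ is the larger of the two copies, it follows that

$$\theta_i^{1/a}X_i\le S\le X_i. \tag{10}$$

The lower bound controls the prefactor of $g$. The upper bound controls its exponential with no loss in the exponent. One round of the bisection rule proceeds as follows.

1. Choose $i\in\{1,2\}$ with probability $\theta_i^{-d/\alpha}/A$, where $A=\theta_1^{-d/\alpha}+\theta_2^{-d/\alpha}$.
2. Draw $X_i$ from the law of $S_t$ weighted by $g(\cdot,x)/\rho_t(x)$, using Section II C. Draw the other copy, $X_j$, from Equation (5).
3. Accept with probability

$$\mathbf 1_{X_i>X_j}\left(\frac{S^{(i)}}{S}\right)^{d/2}\exp\left[-\frac{|x|^2}{4}\left(\frac1S-\frac1{X_i}\right)\right]. \tag{11}$$

By Equation (10), this number is at most one. It equals $\mathbf 1_{X_i>X_j}\theta_i^{d/\alpha}g(S,x)/g(X_i,x)$. Relative to two independent copies of $S_t$, the probability of proposing and accepting $(X_1,X_2)$ therefore has density

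$$\sum_{i=1}^2\frac{\theta_i^{-d/\alpha}}{A}\,\frac{g(X_i,x)}{\rho_t(x)}\,\mathbf 1_{X_i>X_j}\,\theta_i^{d/\alpha}\frac{g(S,x)}{g(X_i,x)}=\frac1A\,\frac{g(S,x)}{\rho_t(x)}. \tag{12}$$

The accepted pair has exactly the required law. Moreover, by Equation (4), a round succeeds with probability exactly $1/A$, for every $x$. For equal halves, $A=2^{1+d/\alpha}$.

Given the clocks, the intermediate bead is Gaussian, with mean $xS^{(1)}/S$ and variance $2S^{(1)}S^{(2)}/S$ in each coordinate. Once it is drawn, we discard the clocks. By the Markov property, the two parts are independent bridges, and we apply the rule to each. A segment of $n\ge2$ links is split into $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ links, so that $\theta_i\ge1/3$ at every stage.

### E. A Positive Fourth-Order Action

Let $\delta^2V_k=V_{k+1}-2V_k+V_{k-1}$. We propose the action

$$U=\tau\sum_kV_k+Q,\qquad Q=\frac{\tau^2}{48}\sum_k\left(\delta^2V_k\right)^2. \tag{13}$$

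It does not depend on $\alpha$, and it uses only the potential energies that the primitive action already requires.

The coefficient can be motivated by a single jump. If the potential changes by $j$ at a fraction $s$ of a link, the primitive action is in error by $\tau j(s-\frac12)$. Averaging over $s$ inflates the weight by approximately $1+\tau^2j^2/24$. The same jump produces second differences $j$ and $-j$, so $Q$ cancels this factor.

In Appendix II, we prove that

$$\frac{Z_M}{Z}=\begin{cases}1+\frac{\beta\gamma}{12}\tau^2+o(\tau^2),&\text{primitive action, }V\text{ Lipschitz},\\[2pt] 1+o(\tau^2),&\text{action (13), }V\text{ Lipschitz},\\[2pt] 1+O(\tau^4),&\text{action (13), }V\text{ smooth},\end{cases} \tag{14}$$

where $\gamma>0$ unless $V$ is constant. These statements hold for both bosons and distinguishable particles.

### F. Simulations Based Upon Fractional Bridges

#### 1. Performing Staging and Exchange Moves

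Both moves act on a window of $n<M$ links, of duration $t=n\tau$. Since Equation (3) is invariant under cyclic shifts of the slices, we may take the window to be $[0,n]$.

In a *staging move*, we choose a particle and hold its beads at $0$ and $n$ fixed. We draw its winding vector using Section II C, fill in the interior beads using Section II D, and reduce them modulo $L$.

In an *exchange move*, we choose two particles, with initial beads $r_1,r_2$ and final beads $r_1',r_2'$. The direct and crossed connections have free weights

$$\rho^L_t(r_1'-r_1)\,\rho^L_t(r_2'-r_2)\qquad\text{and}\qquad\rho^L_t(r_2'-r_1)\,\rho^L_t(r_1'-r_2). \tag{15}$$

We pick a connection with probability proportional to the corresponding product of bounds $B^L_t$ and run its two trials. If either fails, we start again from the choice of connection. The result is an exact sample of the connection and both windings. By Equation (9), it takes at most $C(d,\alpha_0)^2$ attempts on average. We then fill in both bridges. If the connection has changed, we exchange the labels of the later beads and update $\sigma$.

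Each proposal resamples a conditional distribution of the free weight and is therefore reversible with respect to it. Accepting with probability $\min(1,e^{-(U_{\rm new}-U_{\rm old})})$ gives detailed balance for Equation (3).

#### 2. Computing Observables

For a diagonal observable $O$, symmetric in the case of bosons, we replace $V$ by $V+\lambda O$ and evaluate $-\beta^{-1}\partial_\lambda\ln Z_M$ at $\lambda=0$. This yields the estimator

$$O_{\rm est}=\frac1M\sum_kO_k+\frac{\tau^2}{24\beta}\sum_k\delta^2V_k\,\delta^2O_k. \tag{16}$$

For the kinetic energy, we adapt the virial estimator [3,14]. Its usual form contains unwrapped displacements, which have infinite variance here. We avoid this by treating long links separately.

Given the beads, we draw a clock $S_{i,k}$ and an unwrapped displacement $x_{i,k}$ for every link, using Section II C. A link is *short* if $S_{i,k}\le L^2$ and *long* otherwise. Let $\bar S_i$ and $\bar x_i$ be the sums of the clocks and displacements over the short links of particle $i$, and set

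$$y_{i,k}=\sum_{j<k,\ \text{short}}\left(x_{i,j}-\frac{S_{i,j}}{\bar S_i}\,\bar x_i\right). \tag{17}$$

The estimator is

$$K_{\rm est}=\frac{1}{\alpha\beta}\left[\sum_i\left(d-\frac{|\bar x_i|^2}{2\bar S_i}\right)+\sum_{\rm long}\left(d-\frac{|x_{i,k}|^2}{2S_{i,k}}\right)+\sum_{i,k}y_{i,k}\cdot\nabla_{i,k}U\right], \tag{18}$$

where particles without short links are omitted from the first sum.

In Appendix III, we show that for smooth $V$ and $O$ both estimators have bias $O(\tau^4\ln M)$ and variance bounded uniformly in $M$. Ordinary sample means thus suffice for these observables, despite the heavy tails.

## III. Results and Discussion

### A. Cost of a Multi-Bead Move

A bridge of $n$ links requires $n-1$ bisections. Each takes at most $2\cdot3^{d/\alpha}$ rounds on average, and each round has bounded expected cost by Equation (8). Together with Equation (9), this proves our main result.

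*For every $d$ and $\alpha_0>0$, staging and exchange proposals spanning $n$ links can be generated exactly in at most $C(d,\alpha_0)\,n$ expected operations. The bound holds for all $\alpha_0\le\alpha<2$, all endpoints, all time steps, and all box sizes. No value of the fractional density matrix is needed.*

Linear order in $n$ is optimal, since the new beads must be written down.

For comparison, the one-dimensional sampler of Ref. [8] takes $2\rho_{t/2}(x/2)/\rho_t(x)$ rounds on average and evaluates the density in each. At $\alpha=2$, this ratio is $2\sqrt2\,e^{x^2/8Dt}$. By continuity in $\alpha$, its supremum over $x$ diverges as $\alpha\to2$. We avoid this growth by comparing clocks rather than displacements.

### B. Relaxation Times

We define the relaxation time as the inverse spectral gap of the Markov chain. For either action, $|U|$ is bounded uniformly in $M$. The distribution $\pi$ defined by Equation (3) is therefore within constant factors of the normalized free weight $\pi_0$.

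First, consider our moves with windows of $M/2$ links that start at a random multiple of $M/4$. Particles are chosen uniformly, and for bosons the two types of move are equally likely. *The relaxation time of this chain is $O(1)$ moves, or $O(M)$ expected operations and potential evaluations.*

To see this, begin with $U=0$. The functions $\rho^L_{\beta/4}$ and $\rho^L_{\beta/2}$ are bounded above and below by positive constants. After $N-1$ exchange moves, every permutation therefore has probability at least $c$. Staging each particle on $[-M/4,M/4]$ and $[M/4,3M/4]$ then gives $(R_0,R_{M/2})$ a density bounded below. Staging each particle on $[0,M/2]$ and $[M/2,M]$ finally draws all remaining beads from their exact conditional law.

These sequences of moves have a length and a probability that do not depend on $M$. After a fixed number of moves, the law of the chain thus dominates $c\pi_0$ from any starting point. When $U$ is restored, each proposal is accepted with probability at least $c$, so the law dominates a constant multiple of $\pi$. This is Doeblin's condition, and it gives a gap independent of $M$.

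Next, consider distinguishable particles and any chain that randomly mixes reversible updates of one uniformly chosen bead with reversible rigid translations of whole paths. These are the two types of move used in Ref. [2]. *The relaxation time of any such chain is at least $cM^3$ moves.*

Let $\vartheta_k$ be $2\pi/L$ times the first coordinate of $r_{1,k}$. For a small fixed $\eta>0$ and large $M$, define

$$F=\frac1m\sum_{k=0}^{m-1}\cos(\vartheta_k-\vartheta_{k+M/2}),\qquad m=\lfloor\eta M\rfloor. \tag{19}$$

Equations (25) and (26) below imply that $\langle|e^{i\vartheta_{k+l}}-e^{i\vartheta_k}|^2\rangle\le Cl\tau$ for $0\le l\le M/2$. Hence $F$ differs from its first cosine by at most $C\sqrt\eta$ in root mean square. That cosine has variance at least $c$, because the joint density of its two beads is bounded below. For small enough $\eta$, the variance of $F$ is therefore bounded below as well.

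Translations leave $F$ unchanged. An update of bead $k$ changes $F$ by at most $|e^{i\vartheta_k'}-e^{i\vartheta_k}|/m$. In equilibrium, the old and new configurations both have law $\pi$. Comparing each with the unchanged bead $k-1$ gives $\langle(F'-F)^2\rangle\le C\tau/m^2=O(M^{-3})$. The gap is at most $\langle(F'-F)^2\rangle/(2\operatorname{Var}F)$, which proves the claim.

### C. Cost at Fixed Accuracy

Table I combines these relaxation times with Equation (14).

| | Single-bead moves, primitive action | This work |
|---|---|---|
| Free energy error | exactly of order $M^{-2}$ | $O(M^{-4})$ |
| Work per relaxation time | at least $cM^3$ | $O(M)$ |
| The same work, at error $\Delta$ | at least $c\,\Delta^{-3/2}$ | $O(\Delta^{-1/4})$ |

*Table I. Asymptotic costs for a fixed system with a smooth, nonconstant potential. The single-bead column assumes distinguishable particles and an exact density matrix. The last column also holds for bosons.*

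## IV. Summary and Outlook

We have given fractional PIMC exact staging and exchange moves, a positive fourth-order action, and estimators with bounded variance. This settles the multi-bead problem raised in Ref. [2]. It also settles the question about heavy tails for the energy and for smooth diagonal observables in a periodic box.

Several limitations remain. We have performed no simulations, and our constants are not optimized. The cost per bead is not uniform as $\alpha\to0$ or $d\to\infty$. The relaxation and error bounds describe the dependence on $M$ for a fixed system, and their constants may grow rapidly with $N$, $\beta$, and the height of a repulsive core. The minimum-image Aziz potential used for helium in Ref. [2] is Lipschitz but not smooth, so the error we have proved for it is $o(\tau^2)$. Unbounded potentials can be sampled with our moves, but they lie outside the error and relaxation analysis.

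With exchange available, the permutation cycles of interacting fractional bosons can now be sampled. A natural next problem is to find a suitable measure of superfluid response, since the winding numbers inherit the heavy tails of the paths.

## Appendix I: Construction of the Clock and Winding Trials

### 1. Bounds on Kanter's function

We first show that

$$\frac{u}{u+2\varepsilon}\le\kappa(u)\le\min\left(1,\frac{2u}{a\varepsilon}\right). \tag{20}$$

The weighted arithmetic–geometric mean inequality gives

$$\frac1\kappa\le\frac{\sin a\phi+\sin\varepsilon\phi}{\sin\phi}=\cos\varepsilon\phi+\tan\frac\phi2\,\sin\varepsilon\phi\le1+\frac{2}{\pi u}\,\pi\varepsilon,$$

which is the lower bound. By concavity of the sine, $\sin a\phi\ge a\sin\phi$ and $\sin\varepsilon\phi\ge\varepsilon\sin\phi$, so $\kappa\le1$. Concavity also shows that both $\sin a\phi$ and $\sin\varepsilon\phi$ are at least $(1-u)\sin\pi a\ge2a\varepsilon(1-u)$. Since $\sin\phi\le4u(1-u)$, the last bound follows.

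### 2. The clock trial

Let $y_0=0$ if $b\le1$ and $y_0=1-1/b$ otherwise. We split $\mu_{q,b}$ at $y_0$.

*The region $Y>y_0$.* Draw $u$ uniformly and $E$ from the gamma law of shape $1+q\varepsilon/a$. Return $Y$ with probability $\mathbf 1_{Y>y_0}\,\kappa^{q/a}e^{-b(Y-y_0)}$. Because $Y^q=\kappa^{q/a}E^{q\varepsilon/a}$, this is a trial with bound $\Gamma(1+q\varepsilon/a)e^{-by_0}$. This is the first term of Equation (7).

*The region $Y\le y_0$, for $b>1$.* We first build a trial for $P$ restricted to $Y\le\ell$, where $0<\ell\le y_0$. Put

$$\zeta=\ell^a,\qquad\zeta'=\frac{2\zeta}{1+\zeta},\qquad h=\frac{4\varepsilon\zeta}{1-\zeta}.$$

By Equation (20), $Y\le\ell$ implies $u(E^\varepsilon-\zeta)\le2\varepsilon\zeta$. If also $E^\varepsilon>\zeta'$, then $E^\varepsilon-\zeta>E^\varepsilon(1-\zeta)/2$, and hence $u\le hE^{-\varepsilon}$. The following two trials therefore cover the event $Y\le\ell$ without overlap.

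- Draw $u$ uniformly on $(0,1)$ and $E$ uniformly on $(0,\zeta'^{1/\varepsilon})$. Succeed with probability $e^{-E}\mathbf 1_{Y\le\ell}$. The bound is $\zeta'^{1/\varepsilon}$.
- Draw $E$ from the gamma law of shape $a$, and then $u$ uniformly on $(0,hE^{-\varepsilon})$. Succeed if $u<1$, $E^\varepsilon>\zeta'$, and $Y\le\ell$. The proposal density is $e^{-E}/[h\Gamma(a)]$, so the bound is $h\Gamma(a)$.

Using $e^{-z}\le1/(2z)$, we find

$$\zeta'^{1/\varepsilon}\le\zeta'e^{-a(1-\zeta')/\varepsilon}\le\frac{\varepsilon\zeta}{a(1-\zeta)}.$$

We also have $\Gamma(a)\le1/a$, $1-\zeta\ge a(1-\ell)$, and $1/(1-\ell)\le1+b\ell$ for $\ell\le y_0$. The sum of the two bounds may therefore be raised to

$$m(\ell)=\frac{5\varepsilon}{a^2}\,\ell^a(1+b\ell). \tag{21}$$

Since $m$ is increasing, for every $\ell>0$ we obtain a trial with bound $m(\ell)$ for $P$ restricted to $Y\le\min(\ell,y_0)$.

We now use the identity

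$$Y^qe^{-bY}=\int_Y^\infty b\,\ell^qe^{-b\ell}\,(Y/\ell)^q\,d\ell.$$

Draw $\ell$ with density proportional to $b\ell^qe^{-b\ell}m(\ell)$, which is a mixture of two gamma laws. Run the trial at level $\ell$, and keep its output with probability $(Y/\ell)^q$. This is a trial for $\mu_{q,b}$ on $Y\le y_0$. Its bound, $\int_0^\infty b\ell^qe^{-b\ell}m(\ell)\,d\ell$, is the second term of Equation (7).

### 3. Proof of Equation (8)

Restrict attention to $\frac12\le E\le1$. If $u\ge\frac12$, Equation (20) gives $10^{-1/a}\le Y\le1$. The mass of $\mu_{q,b}$ is therefore at least $ce^{-b}$.

If $b>1$ and $\frac12\varepsilon b^{-a}\le u\le\varepsilon b^{-a}$, Equation (20) gives $10^{-1/a}\le bY\le(2/a)^{1/a}$. The mass is therefore also at least $c\,\varepsilon b^{-q-a}$.

In both cases, $c$ depends only on $q$ and $\alpha_0$. Comparison with the two terms of Equation (7) proves Equation (8).

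### 4. The winding trial

Take $x$ to be the minimum image, and let $\xi=x/(2\sqrt{s_t})$ and $\Lambda=L/(2\sqrt{s_t})$. After reflecting coordinates, we may assume that $0\le\xi_\mu\le\Lambda/2$. The joint weight of $w$ and $Y$ is

$$(4\pi s_t)^{-d/2}\,P(dY)\prod_{\mu=1}^d\sqrt Y\,e^{-(\xi_\mu+w_\mu\Lambda)^2Y}. \tag{22}$$

Fix $Y$ and let $z=\Lambda\sqrt Y$. For each coordinate, draw an integer $l\ge0$ with probability $(1-e^{-z})e^{-lz}$. Set $w_\mu=l$ or $w_\mu=-l-1$ with equal probability. In either case, $|\xi_\mu+w_\mu\Lambda|\ge\xi_\mu+l\Lambda$.

Since $e^{-l^2z^2}\le e^{1/4-lz}$ and $(1-e^{-z})^{-1}\le1+1/z$, the ratio of the $\mu$th factor in Equation (22) to its proposal probability is at most

$$3\left(\sqrt Y+\Lambda^{-1}\right)e^{-\xi_\mu^2Y}. \tag{23}$$

Accepting with probability equal to that ratio divided by (23) gives a trial for $w_\mu$ with bound (23).

This bound is tight up to an absolute constant. If $z\ge1$, the term $w_\mu=0$ alone is at least one sixth of it. If $z<1$, the terms with $0\le w_\mu\le1/z$ sum to at least $e^{-9/4}/\Lambda$, which is at least $e^{-9/4}/6$ times the bound.

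By the binomial theorem, $P(dY)$ times the product of the bounds (23) is a positive combination of the measures $\mu_{j/2,|\xi|^2}$. We run a trial for this combination, followed by the $d$ coordinate trials. The result is a trial for Equation (22) with bound

$$B^L_t(x)=\frac{3^d}{(4\pi s_t)^{d/2}}\sum_{j=0}^d\binom dj\Lambda^{j-d}B_{j/2}(|\xi|^2). \tag{24}$$

Equation (8) and the tightness of (23) give Equation (9).

## Appendix II: Time Step Error of the Fractional Actions

Let $R(t)$ be a continuous-time stable path that closes up to a permutation at time $\beta$, and let $v(t)=V(R(t))$. By the Feynman–Kac formula [12], $Z$ is the total free weight of these paths with the factor $\exp(-\int_0^\beta v\,dt)$ included. In this appendix, $\langle\cdot\rangle$ denotes the normalized average. The process $v$ is stationary and $\beta$-periodic. For the action (13),

$$\frac{Z_M}{Z}=\left\langle e^{-J-Q}\right\rangle,\qquad J=\tau\sum_kv(k\tau)-\int_0^\beta v\,dt.$$

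For the primitive action, $Q$ is omitted.

For a periodic function $\varphi$ of bounded variation, write $v[\varphi]=\int\varphi\,dv=-\int v\,d\varphi$. Then $J=v[\psi]$, where $\psi(t)=t-(k+\frac12)\tau$ on link $k$. Similarly, $\delta^2V_k=v[\chi_k]$, where $\chi_k$ equals $1$ on link $k$, $-1$ on link $k-1$, and zero elsewhere.

### 1. Moment bounds

Let $\mathbb E_0$ refer to the free, unconditioned process with a uniform starting point. Any nonnegative functional $F$ of either half of the path satisfies

$$\langle F\rangle\le C\,\mathbb E_0F. \tag{25}$$

This holds because the potential factor is bounded, and integrating out the other half leaves only the bounded functions $\rho^L_{\beta/2}$. The same argument applies to the discretized distributions, including their clocks and windings.

Each coordinate increment $x$ over a time $t$ satisfies $\mathbb E_0\cos(2\pi x/L)=e^{-tD(2\pi/L)^\alpha}$. The periodic distance therefore obeys

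$$\mathbb E_0\operatorname{dist}\big(R(t),R(0)\big)^2\le Ct. \tag{26}$$

Since $V$ is Lipschitz, $Q\le C\tau^2\sum_k\operatorname{dist}(R_{k+1},R_k)^2$. Under $\mathbb E_0$, the summands are independent and bounded, with means $O(\tau)$. Applying Equation (25) to each half gives $\langle Q^2\rangle=O(\tau^4)$.

Next, let $J_1$ be the contribution to $J$ from one half of the path, and suppose first that $V$ is smooth. Under $\mathbb E_0$, we have $dv=d\mathcal M-(\hat KV)\,dt$, where $\mathcal M$ is a martingale. Time reversal preserves both the law of the process and $J_1$, but it changes the sign of $\int\psi\,\hat KV\,dt$. As in the decomposition of Lyons and Zheng [15], $J_1$ is therefore the average of $\int\psi\,d\mathcal M$ and the same integral for the reversed path.

Let $\nu$ be the Lévy measure and $f=\psi(t)[V(R(t)+h)-V(R(t))]$. Kunita's inequality [16] states that

$$\mathbb E_0\left|\int\psi\,d\mathcal M\right|^4\le C\,\mathbb E_0\left[\left(\iint f^2\,\nu(dh)\,dt\right)^2+\iint f^4\,\nu(dh)\,dt\right].$$

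Since $|f|\le C\tau\min(1,|h|)$, the right side is $O(\tau^4)$. The constant involves $V$ only through its supremum and its Lipschitz constant. The resulting bound on $J_1$ thus extends to Lipschitz $V$ by mollification, and Equation (25) gives $\langle J^4\rangle=O(\tau^4)$.

Both $J$ and $Q$ are uniformly bounded, and stationarity gives $\langle J\rangle=0$. Taylor's theorem, with remainder $O(J^4+Q^2)$, now yields

$$\frac{Z_M}{Z}=1+\left\langle\tfrac12J^2-Q\right\rangle+\left\langle JQ-\tfrac16J^3\right\rangle+O(\tau^4). \tag{27}$$

### 2. The second-order terms

Let $G(t)=\langle v(0)v(t)\rangle=G(\beta-t)$. By stationarity,

$$\langle J^2\rangle=\beta\left[\tau\sum_{k=0}^{M-1}G(k\tau)-\int_0^\beta G\,dt\right],\qquad\langle Q\rangle=\frac{\beta\tau}{24}\big[3G(0)-4G(\tau)+G(2\tau)\big]. \tag{28}$$

In terms of the eigenvalues $\omega_m$ of $\hat H$,

$$G(t)=Z^{-1}\sum_{m,n}|V_{mn}|^2e^{-(\beta-t)\omega_m-t\omega_n},$$

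so $G$ is convex. Equations (25) and (26) give $G(0)-G(t)=O(t)$. Hence $\gamma=-G'(0^+)$ is finite, and $G''$ is integrable with integral $2\gamma$. If $\gamma=0$, then $G$ is constant and $v(0)=v(\beta/2)$ almost surely. This forces $V$ to be constant, because $(R(0),R(\beta/2))$ has a positive density.

The first bracket in Equation (28) is a trapezoid error, equal to $\frac12\int(\tau^2/4-\psi^2)G''\,dt$. The periodic factor $\psi^2/\tau^2$ is bounded and converges weakly to its mean, $1/12$. This bracket is therefore $\gamma\tau^2/6+o(\tau^2)$. The second bracket is $2\gamma\tau+o(\tau)$. Thus

$$\tfrac12\langle J^2\rangle=\frac{\beta\gamma}{12}\tau^2+o(\tau^2),\qquad\langle Q\rangle=\frac{\beta\gamma}{12}\tau^2+o(\tau^2). \tag{29}$$

The third-order terms in Equation (27) are $O(\tau^3)$ by Hölder's inequality. This proves the first two lines of Equation (14).

Now let $V$ be smooth. For a fixed cyclic ordering of the times, $G_3=\langle v(t_1)v(t_2)v(t_3)\rangle$ has the form

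$$Z^{-1}\operatorname{Tr}\left[\hat Ve^{-s_1\hat H}\hat Ve^{-s_2\hat H}\hat Ve^{-s_3\hat H}\right],\qquad s_1+s_2+s_3=\beta.$$

For bosons, the trace runs over symmetric states. Add a constant so that $\hat H\ge1$. Multiplication by $V$ preserves every Sobolev space, and the domain of $\hat H^m$ is the Sobolev space of order $m\alpha$. It follows that $\hat H^m\hat V\hat H^{-m}$ is bounded for every $m$.

Time derivatives insert powers of $\hat H$ into the trace. These can all be moved onto a factor with $s_i\ge\beta/3$, where they give an operator of bounded trace norm. Hence $G_3$ is continuous, and it is smooth up to the boundary of each region of fixed ordering. We call the latter property piecewise smoothness. The same argument shows that $G$ is smooth on $[0,\beta]$.

The Euler–Maclaurin formula now improves the first error in Equation (29) to $O(\tau^4)$. The second error is also $O(\tau^4)$, because $G''(0)$ cancels from $3G(0)-4G(\tau)+G(2\tau)$. This cancellation is the reason for using second differences in $Q$.

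### 3. The third-order terms

We differentiate $G_3$ as a distribution. Since $G_3$ is continuous, $\partial_1G_3$ is piecewise smooth. It has no jump across $t_2=t_3$, because $\partial_1$ is tangent to that plane. Therefore,

$$\partial_2\partial_1G_3=f_1(t_1,t_2,t_3)+\delta(t_1-t_2)f_2(t_1,t_3),$$

with $f_1$ and $f_2$ piecewise smooth. Applying $\partial_3$ produces a piecewise smooth term, a term on each plane $t_i=t_j$, and a term on the line $t_1=t_2=t_3$. By stationarity, the coefficient $h_0$ of the last term is constant. Consequently,

$$\big\langle v[\varphi_1]v[\varphi_2]v[\varphi_3]\big\rangle=h_0\!\int\!\varphi_1\varphi_2\varphi_3\,dt+\sum_{j=1}^3\iint h_j(s,t)\,\varphi_j(s)\prod_{i\ne j}\varphi_i(t)\,ds\,dt+\iiint h_4\prod_{i=1}^3\varphi_i(t_i)\,dt_i, \tag{30}$$

where $h_1,\dots,h_4$ are piecewise smooth and independent of $\tau$. The identity holds first for smooth $\varphi_i$. It extends to $\psi$ and $\chi_k$ by mollification, using the continuity of $G_3$ on the left and dominated convergence on the right.

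The function $\psi$ satisfies $|\psi|\le\tau/2$ and has a periodic antiderivative of size $O(\tau^2)$. Its integral against any function of bounded variation is therefore $O(\tau^2)$.

For $\langle J^3\rangle$, the first term of Equation (30) vanishes because $\int\psi^3dt=0$. In each remaining term, one factor of $\psi$ is integrated alone and contributes $O(\tau^2)$. The other two contribute $O(\tau)$ each. Thus $\langle J^3\rangle=O(\tau^4)$.

For $\langle v[\psi]v[\chi_k]^2\rangle$, the first term vanishes because $\chi_k^2$ is constant on each link. The term containing $\psi(s)\chi_k(t)^2$ is $O(\tau^2)\int\chi_k^2\,dt=O(\tau^3)$. Every other term contains one factor of $\psi$ and two integrations over intervals of length $2\tau$, so it is also $O(\tau^3)$. Summing over $k$ and multiplying by $\tau^2/48$ gives $\langle JQ\rangle=O(\tau^4)$.

Equation (27) now proves the last line of Equation (14). All of the bounds above are locally uniform in $D>0$, and in real $\lambda$ when $V$ is replaced by $V+\lambda O$ with $O$ smooth.

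## Appendix III: Mean, Variance, and Bias of the Estimators

In this appendix, averages refer to Equation (3), with each link extended by its clock and unwrapped displacement.

### 1. The mean of the kinetic estimator

The exact kinetic energy is $-(D/\beta)\,\partial_D\ln Z$. Every clock scales as $D^{1/a}$, so differentiating Equation (4) gives

$$-\frac D\beta\,\partial_D\ln Z_M=\frac1{\alpha\beta}\left\langle\sum_{i,k}\left(d-\frac{|x_{i,k}|^2}{2S_{i,k}}\right)\right\rangle. \tag{31}$$

Consider a particle with $n\ge1$ short links, and suppress its index. The residuals $z_j=x_j-S_j\bar x/\bar S$ sum to zero, and so range over a space of dimension $d(n-1)$. They satisfy

$$\sum_{\rm short}\frac{|x_j|^2}{S_j}=\sum_{\rm short}\frac{|z_j|^2}{S_j}+\frac{|\bar x|^2}{\bar S}.$$

Hold fixed $\sigma$, the clocks, the initial bead, $\bar x$, the long displacements, and all other particles. The residuals then have weight $\exp(-\sum_j|z_j|^2/4S_j-U)$. Dilating them moves bead $k$ with velocity $y_k$ and leaves both ends of the path in place. Integration by parts along this dilation gives

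$$\left\langle d(n-1)-\sum_{\rm short}\frac{|z_j|^2}{2S_j}\right\rangle=\left\langle\sum_ky_k\cdot\nabla_kU\right\rangle.$$

Substituting this for each particle shows that $\langle K_{\rm est}\rangle$ equals Equation (31).

### 2. The variances

The estimator $O_{\rm est}$ is bounded uniformly in $M$. For $K_{\rm est}$, we bound each sum in Equation (18) by contributions from the two halves of the path and apply Equation (25). Under $\mathbb E_0$, the displacements are independent centered Gaussians once the clocks are given. In addition,

$$\mathbb E\min(S_\tau,L^2)\le2L^2\,\mathbb E\big(1-e^{-S_\tau/L^2}\big)\le2DL^{2-\alpha}\tau. \tag{32}$$

The expected number of long links and the expected total clock of the short links are therefore bounded in $M$.

For the first sum, the Cauchy–Schwarz inequality bounds $|\bar x|^2/2\bar S$ by the sum of the corresponding quantities for the two halves. Given the clocks, each of these is absent or is a $\chi^2$ variable with $d$ degrees of freedom.

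For the second sum, the terms are independent given the clocks, with mean zero and variance $2d$. The second moment is $2d$ times the expected number of long links.

For the third sum, Equation (13) gives $|\nabla_{i,k}U|\le C\tau$. Also, $|y_{i,k}|$ is at most twice the largest norm of a partial sum of short displacements. On each half, Doob's inequality bounds the mean square of this maximum by $8d$ times the expected total short clock.

All three sums thus have second moments bounded in $M$.

### 3. The biases

Let $f(D)=Z_M-Z$. With independent standard normal variables $\xi_k$,

$$e^{-Q}=\mathbb E\exp\left(\frac{i\tau}{\sqrt{24}}\sum_k\xi_k\,\delta^2V_k\right).$$

Hence $Z_M$ is an average of traces of products $\prod_ke^{-\tau\hat K}e^{-\tau(1-i\eta_k)\hat V}$ with real $\eta_k$. It is analytic for $\operatorname{Re}D>0$, and Hölder's inequality for traces gives

$$|Z_M|\le e^{\beta\|V\|_\infty}\operatorname{Tr}e^{-\beta\operatorname{Re}\hat K}.$$

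By Vitali's theorem, the limit $Z$ is analytic and obeys the same bound.

Fix a real $D_0>0$. The function $f$ is bounded uniformly in $M$ on the disc $|D-D_0|\le D_0/2$. By Appendix II, it is $O(\tau^4)$ on the real interval $|D-D_0|\le D_0/4$. Its Taylor polynomial $p$ of degree $n=\lceil4\log_2M\rceil$ differs from it by $O(2^{-n})=O(\tau^4)$ on that interval. Bernstein's inequality at the midpoint of the interval gives

$$|f'(D_0)|=|p'(D_0)|\le\frac{4n}{D_0}\max|p|=O(\tau^4\ln M).$$

The bias of $K_{\rm est}$, which is $-(D/\beta)\,\partial_D\ln(1+f/Z)$, is therefore $O(\tau^4\ln M)$.

The same argument in the variable $\lambda$ applies to $O_{\rm est}$, because the action of $V+\lambda O$ is bounded uniformly in $M$ for complex $|\lambda|\le1$.
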